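# Beyond Lifschitz realizability: how much classical logic is compatible with computability?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rathjen and Swan showed that the principles LLPOₙ are compatible with Church's thesis for functions, with Brouwerian continuity, and with a weak numerical existence property. We strengthen the logical part of each result over IZF. We construct a model of extended Church's thesis that simultaneously validates every arithmetical omniscience principle compatible with it. In this model every negated formula is equivalent to a halting or a divergence statement. We show that an intermediate logic is compatible with weak Church's thesis, with continuity and bar induction, or with the unique existence property exactly when it does not prove weak excluded middle. We remove Markov's principle from the Rathjen–Swan existence theorem, show that its constant is sharp, and prove their canonicity conjecture for type theory.

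## 1. Introduction

### Notation

IZF includes Collection. We write y↓ or y↑ when machine y halts or diverges on empty input. The formula ∃^{≤k}y φ says that φ has a witness in ℕ but does not have k+1 distinct witnesses.

- **MP** is Markov's principle for binary sequences.
- **CT!** says that every f: ℕ→ℕ is computable. **WCT!** says that every such f is not not computable.
- **LLPOₙ** (n≥2) says that if α∈2^ℕ takes the value 1 at most once, then ∃l<n ∀t α(nt+l)=0. LLPO is LLPO₂.
- **WLEMₙ** is the schema ⋀_{i<i′<n} ¬(p_i∧p_{i′}) → ⋁_{i<n} ¬p_i of [HL]. WLEM₂ is equivalent to weak excluded middle, ¬p∨¬¬p.
- **Cont** says that every function ℕ^ℕ→ℕ is pointwise continuous. **BI_M** is monotone bar induction, which implies the fan theorem.
- **HAC**, Herbrand choice, says that ∀x∈ℕ ∃y∈ℕ φ implies ∃f ∀x ∃y<f(x) φ.

### The best previous results

Extending work of Lifschitz [Li] and Chen and Rathjen [CR], Rathjen and Swan [RS] proved the following.

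1. IZF+MP+CT!+LLPOₙ is consistent, together with HAC and certain weak choice principles (Theorem 7.2). For k<n these imply AC^{¬¬}_k: from ∀x∈ℕ ∃^{≤k}y φ infer ∃f ∀x ¬¬φ(x,f(x)).
2. CZF+MP+LLPOₙ+Cont+BI_M is consistent, again with weak choice principles (§7.3).
3. If k<n and IZF+MP+LLPOₙ proves ∃^{≤k}y φ(y), then for some numeral ȳ it proves ¬¬φ(ȳ), and IZF+MP+LLPO_{⌈n/k⌉} proves φ(ȳ). The same holds for CZF (Theorem 7.7).

They also conjectured that truncated LLPO preserves propositional canonicity in type theory (Conjecture 8.4).

The strongest later result I know is due to Kajikawa, Kaku, Kihara and Nakata [KKKN, Theorem 1.1(10)], building on [LO, Ki]. They obtain MP+CT!+LLPOₙ+WLEM_{n+1} in a subtopos of the effective topos.

### New results

For k≥1, let **ECT_k** be the schema

∀x∈ℕ (¬ψ(x) → ∃^{≤k}y φ(x,y)) → ∃e ∀x∈ℕ (¬ψ(x) → {e}(x)↓ ∧ ¬¬φ(x,{e}(x))).

It implies both CT! and AC^{¬¬}_k. Put T_k = IZF+MP+ECT_k.

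Let **HKS**, the *half Kripke schema*, assert for every formula φ, with parameters, that

∃y∈ℕ ((¬φ ↔ y↑) ∨ (¬¬φ ↔ y↑)).

Under MP, this says that ¬φ is equivalent to a divergence statement or to a halting statement. The schema with only one of the two disjuncts, together with MP, gives weak excluded middle and contradicts CT!.

An arithmetical formula is *negative* if it is built from primitive recursive equations using ⊥, ∧, → and ∀. An *omniscience principle* is a sentence ∀a (A(a) → ∃b C(a,b)) with A and C negative. Under MP+CT!, principles about sequences, such as LLPOₙ, take this form by passing to indices.

**Theorem A.** Let k≥1, and let Θ be the set of negative arithmetical sentences true in a fixed model of ZF. Then

T_k + Θ + LLPO_{k+1} + WLEM_{k+2} + HKS

is consistent. It remains consistent when we add, all at once, every omniscience principle P for which T_k+Θ+P is consistent.

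The new parts are HKS and the last sentence, which makes the theory maximal with respect to omniscience principles.

For an intermediate propositional logic L, let IZF+L contain all substitution instances of theorems of L. A theory has the *unique existence property* if, whenever it proves a sentence ∃!y∈ℕ φ(y), it proves φ(ȳ) for some numeral. It is closed under *unique Church's rule* if, whenever it proves a sentence ∀x∈ℕ ∃!y∈ℕ φ(x,y), it proves ∀x φ(x,{ē}(x)) for some provably total index e.

**Theorem B.** For every intermediate logic L, the following are equivalent.

- (a) L does not prove ¬p∨¬¬p.
- (b) IZF+L+MP+LLPO+WCT! is consistent.
- (c) IZF+L+MP+LLPO+AC_{ℕ,ℕ}+Cont+BI_M is consistent.
- (d) IZF+L has the unique existence property and is closed under unique Church's rule.

In (d) one may also add MP, any LLPOₙ, or both.

**Theorem C.** Let M be IZF or IZF+MP. Let 1≤k<n and m=⌈n/k⌉. Suppose that M+LLPOₙ proves the sentence ∀x∈ℕ ∃^{≤k}y φ(x,y). Then there is an index e, provably total in IZF, such that

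M+LLPOₙ ⊢ ∀x ¬¬φ(x,{ē}(x)) and M+LLPO_m ⊢ ∀x φ(x,{ē}(x)).

If x does not occur in φ, a numeral can replace {ē}(x). For no such n and k can m be replaced by m+1.

**Theorem D.** The Rathjen–Swan canonicity conjecture holds for extensional type theory with bracket types. The precise statement is in §8.

**Scope.** The consistency statements assume that ZF is consistent. The existence statements assume that ZF is Σ₁-sound, and are not claimed for CZF. The Herbrand and tree-valued choice principles of [RS] are not part of Theorems A and B. Section 5 shows that HAC cannot be added to Theorem A, and that CT! cannot replace WCT! in Theorem B. I do not classify the logics consistent with CT! itself.

## 2. Preliminaries

By Separation, we identify propositions with elements of Ω=𝒫(1). A proposition p is *stable* if ¬¬p→p.

**Heyting-valued models.** We use the following standard facts, provable in IZF for every frame H [Gr].

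- V^H validates IZF, with the connectives interpreted by the operations of H.
- Number quantifiers are interpreted by meets and joins over numerals. Primitive recursive equations receive the value 1 or 0 according to their truth.
- If φ has only numerical parameters, then u∧⟦φ⟧_H = ⟦φ⟧_{↓u} for u∈H, and ⟦φ⟧_Ω is the truth value of φ.

**The fork.** The *fork* is the Kripke frame consisting of a root and two incomparable successors. Let **Fk** be its logic. Jankov's theorem [Ja] states that L does not prove ¬p∨¬¬p if and only if L⊆Fk.

The logic Fk is axiomatized by WLEM₃ and

**BD₂**: p ∨ (p → q∨¬q).

Indeed, all extensions of BD₂ have the finite model property [CZ]. A finite rooted frame for these two axioms consists of a root and at most two further points, both maximal. Every such frame validates Fk.

**Lemma 2.1.** MP+WLEM_{n+1} implies LLPOₙ.

*Proof.* Apply WLEM_{n+1} to the n propositions ∃t α(nt+l)=1 and the proposition ∀t α(t)=0. If one of the first n is false, we are done. Otherwise MP locates a 1, and any other residue class works. ∎

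**Realizability.** Over ZF, McCarty's model V(𝒦₁) satisfies IZF+MP [Mc]. Its number quantifiers behave as in Kleene realizability, and a negative arithmetical formula is realized exactly when it is true.

**Lemma 2.2.** V(𝒦₁) satisfies the following schemata, where x and y range over ℕ.

- (E) ∀x (¬ψ(x)→∃y φ(x,y)) → ∃e ∀x (¬ψ(x) → {e}(x)↓ ∧ φ(x,{e}(x))).
- (I) [¬∀x ¬q(x) ∧ ∀x ((¬q(x)→d)→d)] → d.

*Proof.* A realized negation is realized by every number. For (E), apply a realizer of the premise to x and then to 0, and take the two components of the result.

For (I), let h realize the second premise. Use the recursion theorem to define

r(x) ≃ h·x·(Λz. r(x+1)).

Since the first premise is realized, some q(m) is realized. Every number then realizes ¬q(m)→d, so r(m) realizes d. By downward induction, so does r(0). ∎

## 3. Proof of Theorem A

Let 𝔐 be the model of ZF defining Θ. We work inside V(𝒦₁), constructed in 𝔐.

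Let 𝒢_k be the set of all G⊆ℕ such that membership in G is stable and G does not have k+1 distinct elements. Write d_G for ∃c (c∈G), and define

**j_k(p) := ∀G∈𝒢_k ((p→d_G)→d_G).**

This is a meet of nuclei, and hence a nucleus. It is the standard largest nucleus fixing every d_G. Taking G=∅ gives j_k(p)→¬¬p.

Let Ω_k be the frame of fixed points of j_k. Its meets, implication and bottom are those of Ω. Its joins are obtained by applying j_k to joins in Ω. Our model is V^{Ω_k}. Negative arithmetical formulas keep their truth values, so the model satisfies Θ.

### Church's thesis and Markov's principle

Suppose that the value of the premise of ECT_k is true. For x satisfying ¬⟦ψ(x)⟧, put

G_x = {y : ¬¬⟦φ(x,y)⟧}.

Then G_x∈𝒢_k and j_k(d_{G_x}) holds, so G_x is inhabited. Now (E) supplies the required index. Thus the model satisfies ECT_k.

Under CT!, MP reduces to its primitive recursive instances. These pass from V(𝒦₁) to the model, since their premises are negative and numerical witnesses are preserved.

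### WLEM_{k+2}

We use the majority argument familiar from [LO, Ki]. Let p₀,…,p_{k+1} be pairwise incompatible. Suppose that G∈𝒢_k and (⋁_i ¬p_i)→d_G. By (E), there is e such that ¬p_i implies {e}(i)↓∈G.

It is not not the case that k+1 of the propositions ¬p_i hold. In that case two of the corresponding computations have the same value. So MP yields i≠i′ with {e}(i)={e}(i′)=c.

If c∉G, then ¬¬p_i and ¬¬p_{i′}, which is impossible. Hence c∈G by stability. This proves j_k(⋁_i ¬p_i), so WLEM_{k+2} holds in the model. Lemma 2.1 gives LLPO_{k+1}.

### HKS

Put q₀=¬⟦φ⟧ and q₁=¬q₀. For i<2, call (i,y) *valid* if q_i ↔ y↑. We must prove j_k(some pair is valid).

Suppose that G∈𝒢_k and that the existence of a valid pair implies d_G. Validity is stable, so (E) gives e with {e}(i,y)↓∈G for every valid (i,y).

For i<2 and a finite list s, the recursion theorem effectively gives a machine y(i,s) that halts exactly when {e}(i,y(i,s)) converges to a member of s. Define *process i* as follows.

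> Start with the empty list s. Compute c={e}(i,y(i,s)). If c occurs in s, output c. Otherwise append c to s and repeat.

*Every output belongs to G.* An output c was computed twice, first from a diverging machine y and then from a halting machine y′. If q_i holds, then (i,y) is valid. If ¬q_i holds, then (i,y′) is valid. Hence ¬¬(c∈G), and so c∈G.

*Some process terminates.* Suppose that process i does not terminate and that q_i holds. At any list s reached by the process, y(i,s) diverges, since otherwise there would be an output. Thus (i,y(i,s)) is valid, and the process appends a new element of G. After k+1 rounds this contradicts G∈𝒢_k. So if neither process terminates, both ¬q₀ and ¬q₁ hold, which is absurd. By MP, one of them terminates.

Therefore d_G holds, as required.

### Maximality

Let P be ∀a (A(a)→∃b C(a,b)), and suppose that T_k+Θ+P is consistent. Define

- R(a,e,c) := ¬¬∃b (C(a,b) ∧ {e}(b)=c);
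- D(a,e) := A(a) ∧ ∀b (C(a,b)→¬¬{e}(b)↓) ∧ "no k+1 distinct numbers c satisfy R(a,e,c)";
- Q(r) := ∀a,e (D(a,e) → ¬¬∃c ({r}(a,e)=c ∧ R(a,e,c))).

Each of these is equivalent to a negative formula.

In T_k+P, the condition D(a,e) implies ∃^{≤k}c R(a,e,c), by P and MP. Hence ECT_k gives ∃r Q(r). By consistency, ∀r ¬Q(r) does not belong to Θ. So Q(r) holds for some r in 𝔐, and therefore also in V(𝒦₁).

Work again in V(𝒦₁). Assume A(a), and suppose that G∈𝒢_k and (∃b C(a,b))→d_G. By (E), choose e such that C(a,b) implies {e}(b)↓∈G. Then R(a,e,c) implies c∈G, so D(a,e) holds. By Q(r) and MP, {r}(a,e) converges to an element of G.

Thus A(a) implies j_k(∃b C(a,b)), and P holds in the model. The model does not depend on P, so Theorem A follows. ∎

**Remark.** HKS corresponds to a coding oracle in the sense of Abou Samra and Madore [AM]. They show, for example, that coding a bit by the parity of two halting questions does not give omniscience. This is the closest precedent I know for HKS.

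HKS fails in the subtopos of the effective topos generated by WLEM₃. Realizers there are ternary trees with a well-founded correct subtree containing at least two branches at each internal node [LO]. Any two such subtrees share a leaf. A realizer of HKS must serve for both true and false φ, so it would give a pair (i,y) valid for both.

## 4. The fork logic and weak Church's thesis

We prove (a)⇒(b) in Theorem B. By Jankov's theorem and Lemma 2.1, it suffices to model IZF+Fk+MP+WCT!. The construction is a point-free analogue of Njåstad's α-topology [Nj].

Work in V(𝒦₁). For d∈Ω, the fixed points of p↦((p→d)→d) form a complete Boolean algebra B_d with bottom d. Put

B = ∏_{G∈𝒢₁} B_{d_G}, ι(p) = ((p→d_G)→d_G)_{G∈𝒢₁}.

Then ι: Ω→B is a frame homomorphism, so ι(p)=⋁{1 : p}. Moreover, ι(p)=1 exactly when j₁(p) holds. In particular, 0≠1 in B. Applying (I) in each coordinate gives

ι(¬∀x ¬q_x) ∧ ⋀_x ι(¬q_x) = 0.  (1)

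Write aᶜ for the complement of a in B, and define

s(a) := ¬¬(a=1), **H := {a∈B : a ≤ ι(s(a))}.**

The map s is monotone and preserves finite meets. Hence H is closed under finite meets and arbitrary joins. It also contains ι(Ω). For a∈H, ¬s(a) implies a=0, so ¬¬(a=0 ∨ a=1).

Implication and negation in the frame H are given by

a⇒b = (aᶜ∨b) ∧ ι(s(a)→s(b)), ∼a = ι(¬s(a)).  (2)

To see this, let c be the proposed value of a⇒b. Then s(a)→s(b) implies s(c). The conclusion is stable, so it suffices to check this for a,b∈{0,1}, where it is immediate. Thus c∈H, and clearly c∧a≤b. If c′∈H and c′∧a≤b, then c′≤aᶜ∨b, and s(c′) implies s(a)→s(b). Hence c′≤c. The formula for negation is the case b=0.

We now check the axioms in V^H.

**BD₂.** The proposition s(b∨∼b) is true, again by checking b∈{0,1}. By (2), a⇒(b∨∼b) is at least aᶜ. Its join with a is therefore 1.

**WLEM₃.** For a₀,a₁,a₂∈H, the premise and conclusion have the values

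ι(⋀_{i<i′} ¬(s(a_i)∧s(a_{i′}))) and ι(⋁_i ¬s(a_i)).

By §3, the proposition inside the first term implies that the second term equals 1. So the first term is below the second.

**MP.** Let u=⟦α∈2^ℕ ∧ ¬∀x α(x)=0⟧ and a_x=⟦α(x)=1⟧. Put c=u∧(⋁_x a_x)ᶜ, computed in B. Since u≤a_x∨∼a_x, we have c≤ι(¬s(a_x)) for every x.

If u=1, the a_x cannot all be 0. Consequently s(u) implies ¬∀x ¬s(a_x), and

c ≤ u ≤ ι(¬∀x ¬s(a_x)).

By (1), c=0. Thus u≤⋁_x a_x.

**WCT!.** Let u=⟦f∈ℕ^ℕ⟧ and v=⟦f is computable⟧. First suppose that u=1. For each x, the elements a_{xy}=⟦f(x)=y⟧ are pairwise disjoint with join 1. Hence G_x={y : s(a_{xy})} belongs to 𝒢₁, and ι(d_{G_x})=1. It follows that G_x has a unique element g(x).

All other a_{xy} are 0, so a_{x,g(x)}=1. By (E), g is computable, and therefore v=1.

We have shown that s(u) implies s(v). So in general

u ≤ ι(s(u)) ≤ ι(s(v)) = ∼∼v. ∎

## 5. Two limits

**Proposition 5.1.** IZF+MP+CT!+HAC+WLEM_m is inconsistent for every m≥2.

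*Proof.* WLEM₂ defines the characteristic function of divergence, contradicting CT!. So it suffices to derive WLEM_m from WLEM_{m+1}.

Let p₀,…,p_{m−1} be pairwise incompatible. Apply WLEM_{m+1} to x↑ and the propositions p_i∧x↓. Together with MP, this gives

∀x ∃t (x halts within t steps ∨ ⋁_i ¬(p_i∧x↓)).

HAC and CT! bound t by a computable function f(x). By the recursion theorem, some machine x halts, but only after more than f(x) steps. For this x we obtain ⋁_i ¬p_i. ∎

**Proposition 5.2.** IZF+CT!+BD₂ is inconsistent.

*Proof.* Let N(t,c) be ∀e≤t ¬({e}(t)=c), and let M(t,c) be N(t,c) ∧ ∀c′<c ¬N(t,c′). For each t, at most one c satisfies M(t,c), and ¬¬∃c M(t,c) holds.

Fix a machine y. Let q say that there are t and c such that y halts at exactly step t and M(t,c) holds. Then y↓→¬¬q. Hence BD₂ gives y↓ ∨ (y↓→q).

In the second case, define f(t) to be the unique c with M(t,c) if y halts at exactly step t, and 0 otherwise. This function is total, so it has an index e. By the definition of N, y cannot halt at a step t≥e. Thus y↓∨y↑ holds in either case. Since y was arbitrary, this contradicts CT!. ∎

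## 6. The fork logic and continuity

We prove (a)⇒(c), working in ZFC. Every Grothendieck topos interprets IZF, with its own natural numbers, function spaces and power objects [Fo]. It therefore suffices to construct a nondegenerate one satisfying Fk, MP, AC_{ℕ,ℕ}, Cont and BI_M. We adapt Johnstone's topological topos [Jo], replacing convergent sequences by ultrafilters.

### The site

The objects are countable spaces of two kinds:

- discrete spaces;
- spaces with exactly one non-isolated point ∞, whose punctured neighbourhoods form a nonprincipal ultrafilter.

The morphisms are the continuous maps. Call a map *essential* if it is not locally constant. An essential map preserves ∞ and pushes the ultrafilter of its domain to that of its codomain. Essential maps are closed under composition.

Two essential maps f: Y→X and g: Z→X can be completed to a commuting square of essential maps. Indeed, put

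W={(y,z) : f(y)=g(z)≠∞}.

For neighbourhoods A and C of ∞ in Y and Z, the sets W∩(A×C) form a proper filter base. Extend it to an ultrafilter, which is necessarily nonprincipal, and adjoin a limit point. The projections give the square.

A sieve *covers* X if it contains every point 1→X and, when X is non-discrete, some essential map. The square just constructed gives stability under pullback along essential maps. Stability along locally constant maps is immediate, as is transitivity. Open covers generate covering sieves.

For any space A, the presheaf C(−,A) of continuous maps is a sheaf, because continuity at ∞ can be tested along one essential map. The natural numbers object is C(−,ℕ), and its countable power is C(−,ℕ^ℕ).

### Propositional logic

A truth value over X is a closed sieve S. Let |S| be its set of points. There are exactly two truth values over a point, so S↦|S| is a Heyting homomorphism into 𝒫(X). It is injective when X is discrete.

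For non-discrete X, define three bits:

- t₀(S)=1 if ∞∈|S|;
- t₁(S)=1 if |S|∖{∞} belongs to the ultrafilter;
- r(S)=1 if S contains an essential map.

By the square construction, a map g belongs to S exactly when its image lies in |S| and, if g is essential, r(S)=1. The map r preserves finite meets and arbitrary joins, and r≤t₀,t₁. If r(S)=1, then |S| is a clopen neighbourhood of ∞ on which S holds. Furthermore,

r(S→S′)=1 if and only if t₀(S→S′)=t₁(S→S′)=1 and r(S)≤r(S′).

The forward direction is clear. Conversely, the right-hand conditions make |S→S′| a neighbourhood of ∞. Its inclusion into X belongs to S→S′ by the membership criterion.

Thus (t₀,t₁,r) is a Heyting homomorphism into the algebra of up-sets of the fork. Every value S of a theorem of Fk therefore has |S|=X and r(S)=1, so it is true.

### The remaining axioms

**MP.** Suppose that X forces ¬¬∃t α(t)=1, where α: X→2^ℕ is continuous. Each sequence α(x) then contains a 1. So the open sets {x : α(x)(t)=1} cover X.

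**AC_{ℕ,ℕ}.** Suppose that X forces ∀a ∃b R(a,b), and fix a. If X is non-discrete, some R(a,b) holds on a clopen neighbourhood of ∞, since r preserves joins. Choose witnesses separately at the remaining points, which are isolated. Doing this for every a gives a continuous map X→ℕ^ℕ that witnesses the conclusion.

**Cont.** A functional over X is a function Φ: X×ℕ^ℕ→ℕ whose composite with every continuous map from an object of the site is continuous.

Such a Φ is continuous. Otherwise some z lies in the closure of {w : Φ(w)≠Φ(z)}. The space X×ℕ^ℕ is Hausdorff and hereditarily separable. So a nonprincipal ultrafilter on a countable subset of this set converges to z. This gives a map from an object of the site whose composite with Φ is discontinuous.

Given a continuous α: X→ℕ^ℕ and x∈X, choose a neighbourhood X′ of x and a cylinder U around α(x) such that Φ is constant on X′×U and α(X′)⊆U. Then X′ forces that the length defining U is a modulus for Φ at α. These neighbourhoods cover X.

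**BI_M.** Suppose that X forces that Q⊆ℕ^{<ℕ} is inductive and contains a monotone bar. Classical bar induction at each point gives |Q(σ)|=X for every σ. This settles the discrete case.

Otherwise, the set

Q′ = {σ : r(Q(σ))=1} = {σ : X forces Q(σ)}

is inductive. It is also a bar: apply the hypothesis to constant maps X→ℕ^ℕ and use that r preserves joins. Classical bar induction puts the empty sequence in Q′. ∎

## 7. Existence properties

We use that IZF has the numerical existence property and is closed under Church's rule [Be; see also Ra]. These are the two properties defined before Theorem B, with ∃ in place of ∃!.

The idea is to put a new root below several models, as in Smoryński's method [Sm] and Artin gluing. We do this with a frame constructed inside IZF, so that Collection is preserved automatically.

**Lemma 7.1 (IZF).** Let τ and φ_y (y∈ℕ) be propositions, and let 𝔉⊆Ω be a filter. There are a complete Boolean algebra B and bounded lattice homomorphisms θ_y: Ω→B such that:

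1. θ_y(τ)=1, θ_y(φ_y)=0, and θ_y(p)=1 for all p∈𝔉;
2. if 0=1 in B, then (τ→φ_y)∈𝔉 for some y.

*Proof.* For a finite list Γ of elements of ℕ×Ω, let Γ_y list the propositions with label y. Define

Γ⊢Δ if and only if (τ∧⋀Γ_y → φ_y∨⋁Δ_y)∈𝔉 for some y.

This relation is reflexive and monotone. It also satisfies cut. If either premise of a cut has a witness different from the label of the cut formula, that witness proves the conclusion. Otherwise, apply intuitionistic cut to the two implications in 𝔉.

The constructive fundamental theorem of entailment relations [CC] now gives a distributive lattice D, generated by ℕ×Ω, in which ⋀Γ≤⋁Δ holds exactly when Γ⊢Δ. Each map p↦(y,p) is a bounded lattice homomorphism into D satisfying (1).

Let B be the Boolean algebra of regular elements of the frame of ideals of D. The canonical homomorphism D→B reflects 0. Composing with it defines θ_y. If 0=1 in B, then the empty list entails the empty list, which is (2). ∎

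### The glued frame

Let τ be a sentence provable in ZF, and suppose that

IZF+τ ⊢ ∀x∈ℕ ∃^{≤k}y φ(x,y).

Argue in IZF. Fix x and a filter 𝔉, and apply Lemma 7.1 with φ_y=φ(x,y). Put

c_y=⟦φ(x,y)⟧_B, θ(p)=⋀_y (c_y→θ_y(p)).

The map θ preserves finite meets. Also θ(τ)=1 and c_y∧θ(φ_y)=0.

The model V^B is classical, so it satisfies τ. Hence the elements c_J=⟦{y : φ(x,y)}=J⟧_B, for finite J⊆ℕ with 1≤|J|≤k, form a partition of unity. They satisfy

c_J∧θ(p) = c_J∧⋀_{y∈J} θ_y(p).  (3)

Define

**H = {(p,b,r)∈Ω×B×B : p→τ and r≤b∧θ(p)}.**

This is a frame with top (τ,1,1). Joins and finite meets are computed coordinatewise. For arbitrary meets and for implication, the first two coordinates p and b are computed in ↓τ and B. The third is computed in B and then intersected with b∧θ(p). We use superscripts for coordinates.

Restricting to (τ,0,0) and (⊥,1,0) shows that, for ψ with numerical parameters,

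⟦ψ⟧_H¹ = τ∧ψ and ⟦ψ⟧_H² = ⟦ψ⟧_B.  (4)

**Lemma 7.2.** If V^H satisfies τ, then (τ→φ(x,y))∈𝔉 for some y.

*Proof.* By soundness, ⋁_y ⟦φ(x,y)⟧_H³=1. By (4), each term is at most c_y∧θ(φ_y)=0. Apply Lemma 7.1(2). ∎

For m≥2, let 𝔉_m be the filter {q : ¬¬q ∧ (LLPO_m→q)}.

**Lemma 7.3.**

1. If τ implies MP, then V^H satisfies MP.
2. Suppose that τ implies LLPOₙ, that 2≤m≤n, that k(m−1)<n, and that 𝔉⊇𝔉_m. Then V^H satisfies LLPOₙ.
3. Suppose that k=1 and 𝔉={q : ¬¬q}. If χ∈Fk and τ implies that χ is valid in Ω, then χ is valid in H.

*Proof.* For (1) and (2), let α be a name, and let u=(p,b,r) be the value of the hypothesis of the relevant principle, including α∈2^ℕ. Put

a_t=u∧⟦α(t)=1⟧, z_t=u∧⟦α(t)=0⟧.

These elements are complementary below u. By (4), the required inequality between hypothesis and conclusion holds in the first two coordinates. Only the third remains.

(1) We have r≤b=⋁_t a_t². Also r=a_t³∨z_t³, and z_t³≤z_t² is disjoint from a_t². Thus r∧a_t²≤a_t³, which gives r≤⋁_t a_t³.

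(2) For l<n, put Z_l=⋀_{t≡l mod n} z_t and p_l=Z_l¹. Then

Z_l³ = θ(p_l) ∧ ⋀_{t≡l mod n} z_t³.

We must prove r≤⋁_l Z_l³.

Assuming p, the predicate a_t¹ is decidable and holds at most once. Therefore, for every m-element set I of residues, the proposition p→⋁_{l∈I} p_l is not not true and follows from LLPO_m. It belongs to 𝔉, so

θ_y(p) ≤ ⋁_{l∈I} θ_y(p_l).

In the Boolean algebra B, this says that below θ_y(p) at most m−1 of the n elements θ_y(p_l) fail. For |J|≤k, the indices y∈J together exclude at most k(m−1)<n residues. The finite pigeonhole principle, which is a Boolean tautology, gives

⋀_{y∈J} θ_y(p) ≤ ⋁_{l<n} ⋀_{y∈J} θ_y(p_l).

By (3), θ(p)≤⋁_l θ(p_l).

Now r=(⋁_t a_t³)∨(⋀_t z_t³). Each a_t is below Z_l for any l not congruent to t. The remaining term is below r≤θ(p)≤⋁_l θ(p_l), and hence below ⋁_l Z_l³.

(3) Each θ_y sends every not-not-true proposition to 1. Applying this to p∨¬p and to (p→q)↔(¬p∨q) shows that θ_y is a Heyting homomorphism. Since k=1, equation (3) shows that θ is one too.

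Consequently (p,b,r)↦(p,(θ(p),b,r)) is a Heyting embedding of H into

↓τ × {(c,b,r)∈B³ : r≤c∧b}.

The first factor validates χ by hypothesis. In the second factor, the coordinates of χ are Boolean polynomials. They equal 1 under the displayed constraint when B=2, because that algebra is the algebra of up-sets of the fork. Hence they equal 1 under that constraint in every Boolean algebra. ∎

### Proof of Theorem C

Take τ to be LLPOₙ, conjoined with MP if M contains MP. Take 𝔉=𝔉_m. Since m=⌈n/k⌉, we have 2≤m≤n and k(m−1)<n. Lemmas 7.2 and 7.3 give

IZF ⊢ ∀x ∃y [¬¬(τ→φ(x,y)) ∧ (LLPO_m→(τ→φ(x,y)))].

Apply Church's rule or numerical existence for IZF. Since LLPO_m implies LLPOₙ, this gives both conclusions.

For sharpness, use the diagonal lemma to define a primitive recursive binary sequence α and sentences

π_l := ∀t α(nt+l)=0  (l<n)

as follows. Put α(nt+l)=1 exactly when t is the least code of a ZF-proof of any of these sentences, and t proves π_l. Provably, α takes the value 1 at most once. ZF proves none of the π_l, since it would refute the conclusion of the least such proof.

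Partition the n residues into k nonempty blocks of size at most m. Let φ(y) say that y<k and that π_l holds for some l in block y. Then IZF+LLPOₙ proves ∃^{≤k}y φ(y).

Suppose that IZF+MP+LLPO_{m+1} proved φ(ȳ). This is an existential statement with at most m witnesses l. The first part of the theorem, with (m+1,m) in place of (n,k), would give a ZF-proof of some π_l. This is a contradiction. ∎

### Completion of Theorem B

Assume (a), so that L⊆Fk. Consider a proof of ∀x ∃!y φ(x,y) in any of the theories in (d). It uses finitely many theorems of L. By Separation, all instances of each one follow from the single sentence asserting its validity in Ω. Let τ be the conjunction of these sentences and any added MP or LLPOₙ.

Use k=1, m=2 and 𝔉={q : ¬¬q}. Lemmas 7.2 and 7.3 give

IZF ⊢ ∀x ∃y ¬¬(τ→φ(x,y)).

Under τ, unique existence makes φ(x,y) decidable. Numerical existence and Church's rule for IZF now yield (d).

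Conversely, suppose that L proves weak excluded middle. Then IZF+L defines the characteristic function of divergence, refuting WCT!. It also defines the characteristic function of the zero sequence in ℕ^ℕ, refuting Cont. Finally, for a sentence ρ independent of ZF, it proves

∃!y ((y=0∧¬ρ) ∨ (y=1∧¬¬ρ)),

although no numerical instance is provable even in ZF. Thus (b), (c) and all versions of (d) fail. ∎

## 8. The canonicity conjecture

Consider extensional dependent type theory with 0, 1, disjoint sums, Σ, Π, identity types, ℕ and bracket types ‖−‖. Let LLPO_∨ be the type asserting that, for every α: ℕ→2 taking the value 1 at most once,

‖ (Π_t α(2t)=0) + (Π_t α(2t+1)=0) ‖.

**Theorem D.** If x: LLPO_∨ ⊢ t: ℕ, then Id_ℕ(t,n̄) is inhabited in that context for some numeral n̄.

*Proof.* By the standard correspondence [AB, Ma], the syntactic category is the free regular locally cartesian closed category with finite disjoint coproducts and a natural numbers object. The type LLPO_∨ is subterminal. The slice 𝒯 over it is therefore free among such categories that satisfy LLPO.

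Let S: 𝒯→Set be the classical interpretation, and put n=S(t). Suppose that the subterminal object W=Id_ℕ(t,n̄) is not 1. Choose a prime filter 𝔭 of subterminal objects that omits W. Define

F(X)=colim_{U∈𝔭} Hom(U,X), Γ(X)=F(X)×S(X).

Both functors preserve finite limits.

Let 𝒜 be the Artin gluing along Γ. Its objects consist of an object X of 𝒯, a set A called the *root*, and a map A→Γ(X). By the standard properties of gluing (see [CJ]), 𝒜 has all the structure listed above, and the projection 𝒜→𝒯 preserves it. Finite limits, coproducts, images and the natural numbers object are computed componentwise.

We check LLPO in 𝒜. Let E⊆2^ℕ be the subobject of sequences with at most one 1. For l<2, let Z_l be the subobject of sequences vanishing on residue class l. We need E≤Z₀∨Z₁. This holds in 𝒯, so only the roots need checking.

A root element of E gives an actual sequence α with at most one 1, together with the germ of a map β: U→E, where U∈𝔭. At each numeral, the value of β has the same germ as the corresponding value of α. This element lies in the root of Z_l exactly when α vanishes on class l and U_l:=β⁻¹(Z_l) belongs to 𝔭. There are two cases.

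- If α is identically zero, use U=U₀∨U₁ and primeness to choose l with U_l∈𝔭.
- If α(i)=1, then β(ī)=1 on some member of 𝔭. That member lies below U_l for the parity l opposite to i, and α also vanishes on class l.

Thus 𝒜 satisfies LLPO.

By freeness, the projection 𝒜→𝒯 has a structure-preserving section, up to isomorphism. Hence t lifts to a global natural number of 𝒜. Its root component is a number m with F(t)=F(m̄) and S(t)=m. The second equation gives m=n. The first then gives W∈𝔭, a contradiction. So W=1, as required. ∎

## References

- [AB] S. Awodey, A. Bauer, Propositions as [types], *J. Logic Comput.* 14 (2004).
- [AM] J. Abou Samra, D. A. Madore, An order-reversing embedding of Turing degrees into Arthur–Nimue–Merlin degrees, arXiv:2603.19946.
- [Be] M. Beeson, *Foundations of Constructive Mathematics*, Springer, 1985.
- [CC] J. Cederquist, T. Coquand, Entailment relations and distributive lattices, in *Logic Colloquium '98*, 2000.
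- [CJ] A. Carboni, P. Johnstone, Connected limits, familial representability and Artin glueing, *Math. Structures Comput. Sci.* 5 (1995).
- [CR] R.-M. Chen, M. Rathjen, Lifschitz realizability for intuitionistic Zermelo–Fraenkel set theory, *Arch. Math. Logic* 51 (2012).
- [CZ] A. Chagrov, M. Zakharyaschev, *Modal Logic*, Oxford, 1997.
- [Fo] M. Fourman, Sheaf models for set theory, *J. Pure Appl. Algebra* 19 (1980).
- [Gr] R. Grayson, Heyting-valued models for intuitionistic set theory, in *Applications of Sheaves*, LNM 753, 1979.
- [HL] M. Hendtlass, R. Lubarsky, Separating fragments of WLEM, LPO, and MP, *J. Symbolic Logic* 81 (2016).
- [Ja] V. A. Jankov, The calculus of the weak "law of excluded middle", *Math. USSR Izv.* 2 (1968).
- [Jo] P. Johnstone, On a topological topos, *Proc. London Math. Soc.* 38 (1979).
- [Ki] T. Kihara, Lawvere–Tierney topologies for computability theorists, arXiv:2106.03061.
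- [KKKN] A. Kajikawa, M. Kaku, T. Kihara, S. Nakata, Modified realizability subtoposes and total Weihrauch reducibility, arXiv:2608.02133.
- [Li] V. Lifschitz, CT₀ is stronger than CT₀!, *Proc. Amer. Math. Soc.* 73 (1979).
- [LO] S. Lee, J. van Oosten, Basic subtoposes of the effective topos, *Ann. Pure Appl. Logic* 164 (2013).
- [Ma] M. E. Maietti, Modular correspondence between dependent type theories and categories including pretopoi and topoi, *Math. Structures Comput. Sci.* 15 (2005).
- [Mc] D. C. McCarty, Realizability and recursive set theory, *Ann. Pure Appl. Logic* 32 (1986).
- [Nj] O. Njåstad, On some classes of nearly open sets, *Pacific J. Math.* 15 (1965).
- [Ra] M. Rathjen, The disjunction and related properties for constructive Zermelo–Fraenkel set theory, *J. Symbolic Logic* 70 (2005).
- [RS] M. Rathjen, A. W. Swan, Lifschitz realizability as a topological construction, arXiv:1806.10047. Numbering refers to this version.
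- [Sm] C. Smoryński, Applications of Kripke models, in A. S. Troelstra (ed.), LNM 344, 1973.
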